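\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathcal A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Unitary gates under substitution dynamics]{Iteration of unitary gates under substitution dynamics and the maximum entropy principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a $d$-level quantum system driven by unitary gates whose order is prescribed by an aperiodic primitive substitution. We prove that for every such substitution, every $d$ and almost every choice of gates, the time average of every state converges to the infinite temperature state. For the Thue-Morse drive this was known only when $d=2$. The proof uses a matrix form of the regular germs of Liu and Qu. We also show that in every dimension the analogous statement for the second moment is false, and that all moments converge for a qubit under the period doubling drive.
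\end{abstract}

\maketitle

\section{Introduction}

Quantum systems driven by a substitution sequence go back to \cite{S,LOS,C}. The setting is as follows. Let $\sigma$ be a primitive substitution on a finite alphabet $\A$. A word is {\it legal} if it occurs in some $\sigma^n(a)$. Let $\Omega\subset\A^\Z$ be the set of sequences all of whose subwords are legal, $T$ the shift, and $\mu$ the unique invariant probability measure on $\Omega$. We always assume that $\sigma$ is {\it aperiodic}, that is, $\Omega$ is infinite.

Fix $d\ge2$ and a tuple of {\it gates} $p=(A_a)_{a\in\A}\in {\rm U}(d)^\A$. The evolution along $\omega\in\Omega$ is
$$
U_0(\omega)=I,\qquad U_n(\omega)=A_{\omega_{n-1}}\cdots A_{\omega_0}.
$$
For a word $w=w_1\cdots w_n$ put $A_w=A_{w_n}\cdots A_{w_1}$. The {\it substitution dynamics} is the map
$$
\Phi(p)=(A_{\sigma(a)})_{a\in\A}.
$$
For the Thue-Morse substitution $a\mapsto ab$, $b\mapsto ba$ it is $\Phi(A,B)=(BA,AB)$. The words ``almost every $p$'' refer to Haar measure.

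We call the drive {\it $k$-ergodic} if for every $\omega\in\Omega$ and every unit vector $\psi\in\C^d$, the states $\psi_n=U_n(\omega)\psi$ satisfy
$$
\lim_{N\to\infty}\frac1N\sum_{n<N}(\psi_n\psi_n^*)^{\otimes k}=\int_{|\phi|=1}(\phi\phi^*)^{\otimes k}\,d\phi,
$$
where $d\phi$ is the uniform probability measure. For $k=1$ the right side is the infinite temperature state $I/d$. A drive which is $k$-ergodic for all $k$ is called {\it completely Hilbert-space ergodic} \cite{PDHC}.

\subsection{A special drive}\

Suppose that all gates commute with a Hermitian involution $J\neq\pm I$. Then $J$ is conserved, and the drive is not $1$-ergodic. If we replace each $A_a$ by $A_ae^{\xi J/N}$, then $U_N$ is replaced by $U_Ne^{\xi J}$. So at every scale the rescaled evolution is one fixed exponential. For $d=2$ and $\xi=is$, the trace of this exponential is $2\cos s$.

A conserved quantity may also depend on the position in the sequence. An {\it invariant field} is a matrix valued function $f\in L^2(\mu)$ such that
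$$
f(T\omega)=A_{\omega_0}f(\omega)A_{\omega_0}^*\quad\text{for $\mu$-a.e. }\omega .
$$
A periodic drive always has non-scalar invariant fields. For weak analytic quasiperiodic forcing of a two-level system, KAM theory produces them on parameter sets of positive measure \cite{BJL}.

\subsection{General pictures}\

Can a substitution drive have such hidden conserved quantities for a set of gates of positive measure? Nandy, Sen and Sen \cite{NSS} argued that the Thue-Morse drive leads to non-ergodic steady states. The maximum entropy principle predicts the opposite: an aperiodic drive with generic gates should be $k$-ergodic for every $k$. Pilatowsky-Cameo, Choi and Ho \cite{PCH} formulated this expectation and proved it for the Thue-Morse drive with $d=2$. For $d\geq3$, and for further substitutions such as period doubling, they gave numerical evidence.

We determine for which $k$ and $d$ the principle holds for all aperiodic primitive substitutions. The answer is $k=1$, for every $d$.

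\subsection{Application to the maximum entropy principle}\

\begin{thm}\label{main}
Let $\sigma$ be any aperiodic primitive substitution and let $d\ge2$. For almost every $p\in{\rm U}(d)^\A$, every invariant field is a constant multiple of $I$. For such $p$,
$$
\lim_{N\to\infty}\frac1N\sum_{n<N}U_n(\omega)\,\rho\, U_n(\omega)^*=\frac Id
$$
for every density matrix $\rho$, uniformly in $\omega\in\Omega$. Moreover the generalized Floquet operator $(\mathcal K\psi)(\omega)=A_{\omega_0}^{-1}\psi(T\omega)$ on $L^2(\mu;\C^d)$ has no eigenvalues.
\end{thm}

Scalar factors of the gates do not affect invariant fields, so the theorem also holds with ${\rm SU}(d)$ in place of ${\rm U}(d)$. It does not extend to any higher moment.

\begin{thm}\label{counter}
For every $d\ge2$ there exist an aperiodic primitive substitution on three letters and a nonempty open set of gates for which the drive is not $k$-ergodic for any $k\ge2$. For $d=2$ the two-letter substitution $a\mapsto abbab$, $b\mapsto a$ also has this property.
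\end{thm}

For a particular substitution, Theorem \ref{main} can still be the main step towards all moments.

\begin{thm}\label{pd}
Let $\sigma$ be the period doubling substitution $a\mapsto ab$, $b\mapsto aa$. For almost every $p\in{\rm SU}(2)^2$ and every $\omega\in\Omega$, the sequence $(U_n(\omega))_{n\ge0}$ is equidistributed in ${\rm SU}(2)$. In particular the drive is $k$-ergodic for all $k$.
\end{thm}

\begin{rem}
We know of two earlier results of this kind, and both give all moments. The first concerns the generalized Fibonacci drives in any dimension \cite{PDHC}. These substitutions are automorphisms of the free group, so $\Phi$ preserves Haar measure and Poincar\'e recurrence is available. The second is the Thue-Morse theorem for $d=2$ in \cite{PCH}. It rests on Nazarov's proof of recurrence for an explicit planar map. Our proof of Theorem \ref{main} uses no invariant measure for $\Phi$. We do not decide whether the Thue-Morse drive is $k$-ergodic when both $d\ge3$ and $k\ge2$. By Theorem \ref{counter}, a proof of this would have to use more than primitivity and aperiodicity.
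\end{rem}

\begin{rem}
The starting point of the proof comes from Liu and Qu \cite{LQ}. They showed that at a {\it regular germ} the rescaled Thue-Morse trace polynomials stay close to $2\cos x$ and converge to it, and that iteration makes a germ more regular. They deduced a lower bound for the dimension of the spectrum, which Liu and Lv \cite{LL} have since raised to one.

We carry this idea over to matrices. At a regular germ the rescaled evolution is close to an exponential at every scale, and the error tends to zero. Hence the complexified cocycle is hyperbolic on a sector, and its splitting becomes orthogonal at the vertex. An argument modelled on Kotani's theorem for finitely valued potentials \cite{K} then shows that regular germs form a null set. Kotani obtains the analytic functions he needs from self-adjointness, which is not available here; the germ supplies them instead. Finally, iteration of $\Phi$ turns any non-scalar invariant field into a regular germ, up to a change of frame.
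\end{rem}

Section \ref{sec2} introduces regular germs and proves the convergence theorem. Section \ref{sec3} shows that regular germs are rare and that invariant fields generate them. Theorem \ref{main} is proved in Section \ref{sec4}, and Theorems \ref{counter} and \ref{pd} in Section \ref{sec5}.

\section{Convergence towards an exponential}\label{sec2}

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the norm of $L^2(\mu)$, where matrices carry the Hilbert-Schmidt inner product. In Sections \ref{sec2} and \ref{sec3}, the constants $C$ and those in $O(\cdot)$ depend only on $\sigma$ and $d$.

\subsection{Invariant sections}\

For a word $w$ of length $N$ let $[w]=\{\omega\in\Omega:\omega_0\cdots\omega_{N-1}=w\}$. We use two standard facts about aperiodic primitive substitutions, for which see \cite{DHS,Q}.

\smallskip
\noindent{\bf (F1)} (Linear recurrence.) There is $\gamma\in(0,1)$ such that for every legal word $w$ of length $N$, we have $\mu[w]\ge\gamma/N$, and distinct occurrences of $w$ are at least $\gamma N$ apart.

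\smallskip
\noindent{\bf (F2)} (Recognizability.) For each $n$, every point of $\Omega$ can be written uniquely as $T^j\sigma^n\omega$ with $\omega\in\Omega$ and $0\le j<|\sigma^n(\omega_0)|$. If $\theta>1$ is the Perron eigenvalue of $\sigma$, then $C^{-1}\le\theta^{-n}|\sigma^n(a)|\le C$ and
\begin{equation}\label{tower}
\int h\,d\mu=\theta^{-n}\int\sum_{0\le j<|\sigma^n(\omega_0)|}h(T^j\sigma^n\omega)\,d\mu(\omega)\qquad(h\in L^1(\mu)).
\end{equation}

Let $G$ be ${\rm U}(d)$ or ${\rm SU}(d)$, let $p\in G^\A$, and let $\pi$ be a unitary representation of $G$ on a finite dimensional space $V$. An {\it invariant section} is a function $f\in L^2(\mu;V)$ with $f(T\omega)=\pi(A_{\omega_0})f(\omega)$ a.e. Invariant fields correspond to the action by conjugation on matrices. For $v\in V$, let $\bar v$ be the orthogonal projection of the constant function $v$ onto the space of invariant sections.

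\begin{lem}\label{average}
The averages $\frac1N\sum_{j<N}\pi(U_j(\omega))^{-1}v$ converge to $\bar v(\omega)$ a.e. and in $L^2$. If $\bar v=0$, they converge to $0$ uniformly on $\Omega$.
\end{lem}

\begin{proof}
The invariant sections are the fixed vectors of the unitary operator $f\mapsto\pi(A_{\omega_0})^{-1}f(T\omega)$. So the mean ergodic theorem gives convergence in $L^2$. Birkhoff's theorem for the map $(\omega,g)\mapsto(T\omega,A_{\omega_0}g)$ and the function $\pi(g)^{-1}v$ gives convergence a.e.

Let $\phi_N(\omega)$ be the norm of the $N$-th average. It is continuous, and
$$
\phi_N(\omega)\le\frac1N\sum_{j<N}\phi_L(T^j\omega)+\frac{2L|v|}{N}.
$$
By unique ergodicity, $\limsup_N\max\phi_N\le\int\phi_L\,d\mu$. If $\bar v=0$, the right side tends to $0$ as $L\to\infty$.
\end{proof}

\subsection{Regular germ of a tuple of gates}\

Until the end of Section \ref{sec3}, fix an orthogonal projection $P\ne0,I$ on $\C^d$ and put $J=2P-I$. For $\zeta\in\C$ define
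$$
pe^{\zeta J}=(A_ae^{\zeta J})_{a\in\A},\qquad
U_N(\omega,\zeta)=A_{\omega_{N-1}}e^{\zeta J}\cdots A_{\omega_0}e^{\zeta J}.
$$
With $J_j(\omega)=U_j(\omega)^*JU_j(\omega)$, induction gives
\begin{equation}\label{interaction}
U_N(\omega,\zeta)=U_N(\omega)\,e^{\zeta J_{N-1}(\omega)}\cdots e^{\zeta J_0(\omega)} .
\end{equation}
By Lemma \ref{average}, $\bar J=\lim\frac1N\sum_{j<N}J_j$ is the invariant field nearest to the constant $J$. It is Hermitian, and $\|\bar J(\omega)\|\le1$.

We say that the family $pe^{\zeta J}$ has an {\it $\varepsilon$-regular germ} at $p$, or that $p$ is {\it $\varepsilon$-regular}, if
$$
\|\bar J-J\|_2<\varepsilon .
$$
Equivalently, some invariant field is at distance less than $\varepsilon$ from $J$. The left side is a pointwise limit of continuous functions of $p$, so the $\varepsilon$-regular tuples form a Borel set.

\begin{thm}\label{germ}
Let $p$ be $\varepsilon$-regular with $\varepsilon\le1/2$. There are numbers $\eta_N\le C\varepsilon$ with $\eta_N\to0$, and Hermitian matrices $S_N(\omega)$ with spectrum in $[-1,-\frac12]\cup[\frac12,1]$, such that for all $N\ge1$, all $\omega\in\Omega$ and all complex $\xi$ with $|\xi|\le6$,
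\begin{align}
\|U_N(\omega,\xi/N)-U_N(\omega)e^{\xi S_N(\omega)}\|&\le\eta_N,\label{g1}\\
\|S_N(T^N\omega)-U_N(\omega)S_N(\omega)U_N(\omega)^*\|&\le\eta_N.\label{g2}
\end{align}
\end{thm}

\begin{rem}
It matters that the estimates hold for every $\omega$, although $\bar J$ is only measurable. We will apply them to two sequences with the same future and different pasts, and such sequences need not be typical for $\mu$.
\end{rem}

\subsection{Convergence properties}\

The proof of Theorem \ref{germ} needs two lemmas.

\begin{lem}\label{product}
Let $S,B_0,\dots,B_{N-1}$ be matrices of norm at most $1$ such that $\|\sum_{j<m}(B_j-S)\|\le N\delta$ for all $m\le N$. If $|N\zeta|\le6$, then
$$
\|e^{\zeta B_{N-1}}\cdots e^{\zeta B_0}-e^{N\zeta S}\|\le C\delta .
$$
\end{lem}

\begin{proof}
We have $\|B_j-S\|\le2N\delta$ and $\|B_j^l-S^l\|\le l\|B_j-S\|$. Therefore
$$
e^{\zeta B_j}-e^{\zeta S}=\zeta(B_j-S)+O(|\zeta|^2N\delta),
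$$
and $F_m:=\sum_{j<m}(e^{\zeta B_j}-e^{\zeta S})=O(\delta)$ for $m\le N$. Put $Y_m=e^{\zeta B_{m-1}}\cdots e^{\zeta B_0}$ and $Z_m=e^{(N-1-m)\zeta S}$. Telescoping and summing by parts,
\begin{align*}
Y_N-e^{N\zeta S}&=\sum_{m=0}^{N-1}Z_m(F_{m+1}-F_m)Y_m\\
&=F_NY_{N-1}+\sum_{m=1}^{N-1}\big(Z_{m-1}F_mY_{m-1}-Z_mF_mY_m\big).
\end{align*}
The matrices $Y_m$ and $Z_m$ have norm at most $e^6$ and change by $O(|\zeta|)$ when $m$ increases by one. So each term of the last sum is $O(|\zeta|\delta)$.
\end{proof}

Define
$$
\Delta_m(\omega)=\sum_{j<m}\big(J_j(\omega)-\bar J(\omega)\big),\quad
\delta_N=\frac1N\max_{m\le N}\|\Delta_m\|,\quad
e_N=\int\delta_N\,d\mu .
$$

\begin{lem}\label{words}
We have $e_N\le\|\bar J-J\|_2$ and $e_N\to0$. For every legal word $w$ of length $N$, the mean of $\delta_N$ over $[w]$ is at most $4\gamma^{-2}e_{2N}$.
\end{lem}

\begin{proof}
By invariance, $\|J_j(\omega)-\bar J(\omega)\|=\|J-\bar J(T^j\omega)\|$, which gives the first bound. Since $\Delta_m/m\to0$ a.e. and $\delta_N\le2$, dominated convergence gives $e_N\to0$.

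The matrix $\Delta_{j+m}(\omega)-\Delta_j(\omega)$ is unitarily conjugate to $\Delta_m(T^j\omega)$. Hence $\delta_N(T^j\omega)\le4\delta_{2N}(\omega)$ for $0\le j\le N$. By (F1) the sets $T^{-j}[w]$, $0\le j<\gamma N$, are disjoint. Integrating over them we get
$$
\gamma N\int_{[w]}\delta_N\,d\mu\le4e_{2N}.
$$
It remains to use $\mu[w]\ge\gamma/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{germ}]
The spectrum of $\bar J(\omega)$ is $T$-invariant, hence a.e. constant. Since $\|\bar J(\omega)-J\|<1/2$ on a set of positive measure, this spectrum lies in $[-1,-\frac12]\cup[\frac12,1]$.

Given $\omega$ and $N$, Lemma \ref{words} provides $\omega'\in[\omega_0\cdots\omega_{2N-1}]$ such that $\bar J(\omega')$ has this spectrum and $\delta_{2N}(\omega')\le4\gamma^{-2}e_{4N}$. Put $S_N(\omega)=\bar J(\omega')$. Since $J_j(\omega')=J_j(\omega)$ for $j<2N$,
\begin{equation}\label{partial}
\Big\|\sum_{j<m}\big(J_j(\omega)-S_N(\omega)\big)\Big\|\le CNe_{4N}\qquad(m\le2N).
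\end{equation}
By \eqref{interaction} and Lemma \ref{product}, the left side of \eqref{g1} is $O(e_{4N})$. Next,
$$
\frac1N\sum_{j<N}J_j(T^N\omega)=U_N(\omega)\Big(\frac1N\sum_{N\le j<2N}J_j(\omega)\Big)U_N(\omega)^* .
$$
Applying \eqref{partial} at $T^N\omega$ on the left and at $\omega$ on the right, we see that the left side of \eqref{g2} is $O(e_{4N})$. So we may take $\eta_N=Ce_{4N}$.
\end{proof}

\section{Control the set of regular germs and generate new ones}\label{sec3}

\subsection{Hyperbolicity on a sector}\

Let $(M_j)_{j\in\Z}$ be a bounded sequence of invertible matrices. Each $v\in\C^d$ determines a solution of $v_{j+1}=M_jv_j$ with $v_0=v$. Let $E^s$ be the space of $v$ for which this solution is square summable at $+\infty$, and let $E^u$ be the corresponding space at $-\infty$. If $\C^d=E^u\oplus E^s$, let $\Pi$ be the projection onto $E^u$ along $E^s$.

Define $\mathcal M$ on $\ell^2(\Z;\C^d)$ by $(\mathcal M\phi)_{j+1}=M_j\phi_j$. We recall the usual link with the resolvent: {\it if $1-\mathcal M$ is invertible, then $\C^d=E^u\oplus E^s$ and}
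\begin{equation}\label{green}
I-\Pi=\text{\it the $(0,0)$ block of }(1-\mathcal M)^{-1}.
\end{equation}
Indeed, injectivity gives $E^u\cap E^s=0$. If $(1-\mathcal M)\phi$ equals $v$ at site $0$ and vanishes elsewhere, then $v=\phi_0-M_{-1}\phi_{-1}$ with $\phi_0\in E^s$ and $M_{-1}\phi_{-1}\in E^u$.

\begin{lem}\label{split}
Let $Q_j$ be orthogonal projections, and let $(L_j)$ be a bounded sequence of invertible matrices with $L_jQ_j=Q_{j+1}L_j$. Assume that $|L_jv|\ge2|v|$ on $\Ran Q_j$ and $|L_jv|\le|v|/2$ on $\ker Q_j$. If $\|M_jL_j^{-1}-I\|\le\eta\le1/4$ for all $j$, then $1-\mathcal M$ is invertible and $\|\Pi-Q_0\|\le8\eta$.
\end{lem}

\begin{proof}
Define $\mathcal L$ from $(L_j)$ in the same way as $\mathcal M$. It preserves the orthogonal subspaces $\bigoplus\ker Q_j$ and $\bigoplus\Ran Q_j$. On them $(1-\mathcal L)^{-1}$ equals $\sum_{n\ge0}\mathcal L^n$ and $-\sum_{n\ge1}\mathcal L^{-n}$ respectively. Thus $(1-\mathcal L)^{-1}$ and $\mathcal L(1-\mathcal L)^{-1}$ have norm at most $2$, and the $(0,0)$ block of the former is $I-Q_0$. Write $\mathcal M=(1+\mathcal E)\mathcal L$ with $\|\mathcal E\|\le\eta$. Then
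$$
1-\mathcal M=\big(1-\mathcal E\mathcal L(1-\mathcal L)^{-1}\big)(1-\mathcal L).
$$
The Neumann series gives $\|(1-\mathcal M)^{-1}-(1-\mathcal L)^{-1}\|\le4\eta/(1-2\eta)\le8\eta$. Now use \eqref{green}.
\end{proof}

For the sequence $M_j=A_{\omega_j}e^{\zeta J}$ we write $E^s(\omega,\zeta)$, $E^u(\omega,\zeta)$ and $\Pi(\omega,\zeta)$. The space $E^s(\omega,\zeta)$ depends only on $(\omega_j)_{j\ge0}$. These objects do not change if the matrices are grouped into blocks $U_N(T^{jN}\omega,\zeta)$.

\begin{prop}\label{sector}
There is $\varepsilon_0\in(0,1/2]$, depending only on $\sigma$ and $d$, such that the following holds for every $\varepsilon_0$-regular $p$ and every $\omega\in\Omega$.

{\rm(i)} $\Pi(\omega,\zeta)$ is defined and holomorphic on $\{t+is:|s|<t\}$, and $\|\Pi(\omega,\zeta)\|\le2$ there.

{\rm(ii)} $\Pi(\omega,t)-\Pi(\omega,t)^*\to0$ as $t\downarrow0$.

{\rm(iii)} $E^u(\omega,t)\to A_{\omega_{-1}}\Ran P$ as $t\to+\infty$.
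\end{prop}

\begin{proof}
For orthogonal projections $Q,Q'$ put
$$
W(Q',Q)=Q'Q+(I-Q')(I-Q)=I+(Q'-Q)(2Q-I).
$$
Then $WQ=Q'W$ and $\|W-I\|=\|Q'-Q\|$. Let $\zeta=t+is$ with $|s|<t$.

Suppose first that $t\le2$. Take $N=\lceil2/t\rceil$, so that $Nt\ge2$ and $|N\zeta|\le6$. Put
$$
M_j=U_N(T^{jN}\omega,\zeta),\qquad V_j=U_N(T^{jN}\omega),\qquad H_j=S_N(T^{jN}\omega).
$$
Let $Q_j$ be the spectral projection of $H_j$ for $[\frac12,1]$. By \eqref{g2} and the spectral gap, $\|Q_{j+1}-V_jQ_jV_j^*\|=O(\eta_N)$. Define
\begin{equation}\label{model}
L_j=W(Q_{j+1},V_jQ_jV_j^*)\,V_j\,e^{N\zeta H_j}.
\end{equation}
The exponential multiplies lengths by at least $e$ on $\Ran Q_j$ and by at most $1/e$ on $\ker Q_j$. By \eqref{g1}, $M_jL_j^{-1}=I+O(\eta_N)$. Since $\eta_N\le C\varepsilon_0$, Lemma \ref{split} applies if $\varepsilon_0$ is small, and
\begin{equation}\label{near}
\|\Pi(\omega,\zeta)-Q_0\|\le C\eta_N\le1/2 .
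\end{equation}
As $t\downarrow0$ we have $\eta_N\to0$, and this proves (ii).

Suppose next that $t>2$. On $[a]$ we have $\bar J(T\omega')=A_a\bar J(\omega')A_a^*$ for a.e. $\omega'$, and $\mu[a]\ge\gamma$. Hence $\|A_aPA_a^*-P\|=O(\varepsilon_0)$. Use \eqref{model} with $N=1$, $H_j=J$ and $Q_j=P$. Now $M_jL_j^{-1}=W(P,V_jPV_j^*)^{-1}=I+O(\varepsilon_0)$, uniformly in $\zeta$. So for small $\varepsilon_0$,
\begin{equation}\label{far}
\|\Pi(\omega,\zeta)-P\|\le1/2 .
\end{equation}

For fixed $N$ the operator $\mathcal M$ is an entire function of $\zeta$. Thus \eqref{green}, \eqref{near} and \eqref{far} give (i).

By \eqref{far}, for $t>2$ the space $E^u(T^{-1}\omega,t)$ has the same dimension as $\Ran P$, and its vectors satisfy $|(I-P)v|\le|v|/2$. Hence $e^{tJ}E^u(T^{-1}\omega,t)\to\Ran P$. Since $E^u(\omega,t)=A_{\omega_{-1}}e^{tJ}E^u(T^{-1}\omega,t)$, we get (iii).
\end{proof}

\subsection{Regular germs are rare}\

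We use the following classical theorem \cite[Theorem 10.3]{D}. A bounded holomorphic function on a Jordan domain with rectifiable boundary has nontangential limits almost everywhere with respect to arc length. If these limits vanish on a set of positive length, then the function is zero.

\begin{prop}\label{rare}
The set of $\varepsilon_0$-regular tuples has Haar measure zero.
\end{prop}

\begin{proof}
For almost every $p$, the spaces $A_a\Ran P$, $a\in\A$, are pairwise distinct. Fix such a $p$. The flow $p\mapsto pe^{isJ}$ preserves Haar measure. By Fubini's theorem it is enough to show that the set of real $s$ for which $pe^{isJ}$ is $\varepsilon_0$-regular is Lebesgue null.

Suppose that it contains a compact set $K$ of positive measure and of diameter less than $1$. By Proposition \ref{sector}(i), applied to $pe^{isJ}$ for each $s\in K$, every $\Pi(\omega,\cdot)$ is holomorphic and bounded on the connected open set
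$$
\mathcal D=\{t+is:\ t>\dist(s,K)\}.
$$

Since $\Omega$ is infinite, there are arbitrarily long legal words with two different legal extensions to the left. By compactness there exist $\omega,\omega'\in\Omega$ with
$$
\omega_j=\omega_j'\quad(j\ge0),\qquad\omega_{-1}\ne\omega'_{-1}.
$$
The projections $\Pi=\Pi(\omega,\zeta)$ and $\Pi'=\Pi(\omega',\zeta)$ have the same kernel. Therefore $\Pi\Pi'=\Pi$ and $\Pi'\Pi=\Pi'$. Let $\zeta=t+is$ with $s\in K$ and $t\downarrow0$. By Proposition \ref{sector}(ii),
$$
\Pi=\Pi^*+o(1)=(\Pi')^*\Pi^*+o(1)=\Pi'\Pi+o(1)=\Pi'+o(1).
$$

The set $\mathcal D\cap\{t<1\}$ is a Jordan domain bounded by a Lipschitz graph and a segment. For a.e. $s\in K$ the function $\dist(\cdot,K)$ has derivative zero at $s$, and then the horizontal approach to $is$ is nontangential. The theorem quoted above shows that $\Pi=\Pi'$ on this domain, hence on all of $\mathcal D$.

Thus $E^u(\omega,\zeta)=E^u(\omega',\zeta)$ on $\mathcal D$. Fix $s\in K$ and let $t\to+\infty$. Since $e^{isJ}$ preserves $\Ran P$, Proposition \ref{sector}(iii) gives $A_{\omega_{-1}}\Ran P=A_{\omega'_{-1}}\Ran P$. This contradicts the choice of $p$.
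\end{proof}

\subsection{Birth of regular germs}\

We call a function on $\Omega$ {\it neutral} if it can be written as a function of $\omega_0$ and also as a function of $\omega_{-1}$. If $aa$ and $ab$ are legal in a two-letter substitution, then only the constants are neutral. The next lemma follows the tower method that Host \cite{H} used for measurable eigenfunctions.

\begin{lem}\label{birth}
Let $f$ be an invariant section for $p$, in any unitary representation $\pi$. Then $f_n=f\circ\sigma^n$ is an invariant section for $\Phi^n(p)$, and the $L^2$ distance from $f_n$ to the neutral functions tends to $0$.
\end{lem}

\begin{proof}
By \eqref{tower}, $f_n$ is a well defined element of $L^2$. It is invariant because $\sigma^nT\omega=T^{|\sigma^n(\omega_0)|}\sigma^n\omega$.

Let $h$ be a $V$-valued function of $\omega_{-r},\dots,\omega_r$. If $\omega_0=a$ and $r\le j<|\sigma^n(a)|-r$, then the vector
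$$
v_{a,j}=\pi(U_j(\sigma^n\omega))^{-1}h(T^j\sigma^n\omega)
$$
does not depend on $\omega\in[a]$, and $|f_n(\omega)-v_{a,j}|=|(f-h)(T^j\sigma^n\omega)|$. By \eqref{tower},
$$
\sum_{a\in\A}\frac{|\sigma^n(a)|-2r}{\theta^n}\,\inf_{v\in V}\int_{[a]}|f_n-v|^2\,d\mu\le\|f-h\|_2^2 .
$$
The right side can be made arbitrarily small. Hence $\dist(f_n,\mathcal F_0)\to0$, where $\mathcal F_i$ is the space of functions of $\omega_i$. Since $f_n(\omega)=\pi(A_{\sigma^n(\omega_{-1})})f_n(T^{-1}\omega)$, also $\dist(f_n,\mathcal F_{-1})\to0$. Both spaces are finite dimensional, so $\dist(f_n,\mathcal F_0\cap\mathcal F_{-1})\to0$. As $\mu$ has full support, this intersection is the space of neutral functions.
\end{proof}

Let $\mathcal H$ be the set of neutral functions whose values are unitarily conjugate to $J$. Let $\mathcal N(\varepsilon)$ be the set of tuples that have an invariant field at $L^2$ distance less than $\varepsilon$ from $\mathcal H$.

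\begin{cor}\label{null}
The set $\mathcal N(\varepsilon_0)$ is null. If $p$ has an invariant field with values unitarily conjugate to $J$, then $\Phi^n(p)\in\mathcal N(\varepsilon_0/2)$ for all large $n$.
\end{cor}

\begin{proof}
Write $h\in\mathcal H$ as $h=g^{-1}Jg$, where the unitary $g(\omega)$ is chosen as a function of $h(\omega)$. Then $g$ is neutral, so $g(\omega)$ and $g(T\omega)$ depend only on $\omega_0$. Thus
$$
A'_{\omega_0}=g(T\omega)A_{\omega_0}g(\omega)^{-1}
$$
defines a measure preserving map $p\mapsto p'$. If $f$ is an invariant field for $p$ and $\|f-h\|_2<\varepsilon_0$, then $gfg^{-1}$ is an invariant field for $p'$, and so $p'$ is $\varepsilon_0$-regular. By Proposition \ref{rare}, such $p$ form a null set. Let $h$ run through a countable dense subset of $\mathcal H$ to get the first assertion.

For the second, take the neutral approximations to $f_n$ given by Lemma \ref{birth}, and replace each of their values by a nearest unitary conjugate of $J$. This gives elements of $\mathcal H$ and at most doubles the error.
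\end{proof}

\section{Heating to infinite temperature}\label{sec4}

\subsection{Pulling back the regular germs}\

Preimages of null sets under $\Phi$ need not be null. For example, the image of the Thue-Morse map is itself null, since $BA$ and $AB$ are conjugate. We get around this by showing that regularity persists locally along the fibres of a high iterate.

\begin{lem}\label{pull}
For every $J$ and every $n\ge0$, the set $\Phi^{-n}(\mathcal N(\varepsilon_0/2))$ is null.
\end{lem}

\begin{proof}
The maximal rank of $D\Phi^l$ is nonincreasing in $l$. Choose $m$ such that it has the same value $r$ for all $l\ge m$. Since $\Phi$ is real analytic and ${\rm U}(d)^\A$ is connected, $D\Phi^{m+n}$ has rank $r$ almost everywhere. Fix $p$ where it has rank $r$. It is enough to prove the lemma in a neighbourhood of $p$.

Put $q=\Phi^n(p)$. By the chain rule $D\Phi^m(q)$ has rank $r$, and by maximality the rank is constant near $q$. The rank theorem gives coordinates $(u,v)$, $u\in\R^r$, on an arbitrarily small box $\mathcal B$ around $q$, in which $\Phi^m$ depends only on $u$. Since $\Phi^{m+n}$ factors through $u\circ\Phi^n$, the latter is a submersion near $p$.

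We claim that if $\mathcal B$ is small enough and $q'\in\mathcal B\cap\mathcal N(\varepsilon_0/2)$, then every $q''\in\mathcal B$ with $u(q'')=u(q')$ lies in $\mathcal N(\varepsilon_0)$. Let $f'$ be an invariant field for $q'$ with $\dist(f',\mathcal H)<\varepsilon_0/2$. In particular $\|f'\|_2\le\sqrt d+1$. Denote the evolutions for $q'$ and $q''$ by $U'_j$ and $U''_j$. Using (F2), define
$$
f''(T^j\sigma^m\omega)=U''_j(\sigma^m\omega)\,f'(\sigma^m\omega)\,U''_j(\sigma^m\omega)^*\qquad(0\le j<|\sigma^m(\omega_0)|).
$$
Since $\Phi^m(q'')=\Phi^m(q')$, this is an invariant field for $q''$. The field $f'$ satisfies the same formula with $U_j'$ in place of $U''_j$. As $j$ is bounded, $U'_j-U''_j$ is uniformly small when $\mathcal B$ is small. Then $\|f''-f'\|_2<\varepsilon_0/2$, and the claim follows.

By Corollary \ref{null} and Fubini's theorem, the values of $u$ whose whole fibre in $\mathcal B$ lies in $\mathcal N(\varepsilon_0)$ form a null set. Its preimage under the submersion $u\circ\Phi^n$ is null. By the claim, this preimage contains all points of $\Phi^{-n}(\mathcal N(\varepsilon_0/2))$ near $p$.
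\end{proof}

\subsection{Absence of invariant fields}\

\begin{proof}[Proof of Theorem \ref{main}]
By ergodicity, a scalar valued invariant field is constant. Suppose that $p$ has an invariant field which is not scalar valued. Taking its real or imaginary part, we may assume that it is Hermitian. Its eigenvalues and their multiplicities are a.e. constant. By the functional calculus we obtain an invariant field with values unitarily conjugate to $J={\rm diag}(I_l,-I_{d-l})$ for some $0<l<d$. By Corollary \ref{null},
$$
p\in\bigcup_{n\ge0}\Phi^{-n}(\mathcal N(\varepsilon_0/2))
$$
for this $J$. By Lemma \ref{pull}, each of these $d-1$ unions is null. This proves the first assertion.

Now let $p$ have only constant scalar invariant fields. Then $\bar B=0$ for every traceless matrix $B$. By Lemma \ref{average}, for every matrix $B$,
$$
\frac1N\sum_{n<N}U_n(\omega)^*BU_n(\omega)\longrightarrow\frac{\tr B}{d}\,I
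$$
uniformly in $\omega$. Multiplying by $\rho$ and taking traces gives the stated limit. Finally, an eigenfunction $\psi$ of the unitary operator $\mathcal K$ would give the invariant field $\psi\psi^*$, which has rank one and is therefore not scalar.
\end{proof}

\section{Higher moments}\label{sec5}

\subsection{Drives which are not $2$-ergodic}\

Scalar factors do not affect $k$-ergodicity. So in this subsection we take the gates in $G={\rm SU}(2)$ or $G={\rm PU}(d)$, with a bi-invariant metric. A tuple is {\it monomial} if there is an orthonormal basis $\mathbf e_1,\dots,\mathbf e_d$ such that each of its entries permutes the lines $\C\mathbf e_i$.

\begin{lem}\label{attract}
Let $\Sigma\subset G^\A$ be a submanifold through $p_0$ which consists of monomial fixed points of $\Phi$. Assume that $D\Phi(p_0)$ has spectral radius less than $1$ on $T_{p_0}G^\A/T_{p_0}\Sigma$. Then for all $p$ near $p_0$, the drive is not $k$-ergodic for any $k\ge2$.
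\end{lem}

\begin{proof}
Take local coordinates $(u,v)$ with $\Sigma=\{v=0\}$ and write $\Phi(u,v)=(u',v')$. In a suitable norm, near $p_0$ we have $|u'-u|\le C|v|$ and $|v'|\le\lambda|v|$ with $\lambda<1$. So if $p=(u,v)$ is close enough to $p_0$, its orbit stays in this neighbourhood and
$$
\dist(\Phi^n(p),p_\infty)\le C\lambda^n|v|\quad\text{for some }p_\infty\in\Sigma .
$$

Cut $\omega_0\cdots\omega_{N-1}$ into the maximal blocks $\sigma^n(a)$ of the decompositions in (F2). At most two blocks of level $n+1$ meet this word without being contained in it. Hence each level $n$ is used at most $2\max_a|\sigma(a)|$ times. Summing the errors, we see that every $U_N(\omega)$ is within $C|v|$ of the group generated by the entries of $p_\infty$.

Let $(\mathbf e_i)$ be the basis attached to $p_\infty$. For small $|v|$ it follows that
$$
\sum_i|\langle U_N(\omega)\mathbf e_1,\mathbf e_i\rangle|^4\ge0.9\quad\text{for all $N$ and $\omega$}.
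$$
The mean of $\sum_i|\langle\phi,\mathbf e_i\rangle|^4$ over the unit sphere is $2/(d+1)\le2/3$. So the drive is not $2$-ergodic. By taking partial traces, it is not $k$-ergodic for any $k\ge2$.
\end{proof}

Step 1 below is an instance of Eulerian dynamical decoupling \cite{VK} and of its use for correcting gates \cite{KV}.

\begin{proof}[Proof of Theorem \ref{counter}]
We first treat $\sigma(a)=abbab$, $\sigma(b)=a$, with $G={\rm SU}(2)$. This substitution is primitive. The words $ab$ and $bb$ are legal, and $\sigma(a),\sigma(b)$ end in different letters. So every $\sigma^n(b)$ has two legal left extensions, and $\sigma$ is aperiodic.

Here $\Phi(A,B)=(BABBA,A)$. Put $x=\tr A$, $y=\tr B$, $z=\tr AB$, and let $\Sigma=\{x=y=0\}$. A pair in $\Sigma$ is antidiagonal in a suitable basis and satisfies $A^2=B^2=-I$. Thus $\Phi(A,B)=(B,A)$ on $\Sigma$. By the Cayley-Hamilton theorem, $\Phi$ changes the transverse coordinates by
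$$
(x,y)\longmapsto\big(-zx+(z^2-1)y,\ x\big).
$$
At $z=1/2$ the eigenvalues are the roots of $t^2+t/2+3/4$, and both have modulus $\sqrt3/2$. So Lemma \ref{attract} applies to $\sigma^2$, which has the same subshift as $\sigma$.

Now let $d\ge2$ be arbitrary, $G={\rm PU}(d)$ and $\A=\{1,2,3\}$. Write $p=(X,Y,Z)$. Let $\mathbb T\subset G$ be the diagonal torus. Let $X_0$ be the cyclic shift of the standard basis, let $Y_0={\rm diag}(e^{2\pi ij/d})_{j=1}^d$, and let $Z_0$ generate a dense subgroup of $\mathbb T$. Put $p_0=(X_0,Y_0,Z_0)$.

The {\it jet} of a smooth map $W:G^3\to G$ is the pair $(W(p_0),D_W)$, where $D_W=dW\cdot W^{-1}$ at $p_0$. Jets form a group under pointwise multiplication, and
$$
D_{WW'}=D_W+\Ad(W(p_0))D_{W'}.
$$
A {\it positive product} is a product of the maps $X,Y,Z$ without inverses.

\smallskip
\noindent{\bf Step 1.} {\it The jets of positive products form a subgroup.}

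The group $\Gamma=\langle X_0,Y_0\rangle\cong(\Z/d\Z)^2$ acts irreducibly on $\C^d$. Hence $\sum_{h\in\Gamma}\Ad(h)=0$ on the Lie algebra of $G$. Consider the directed graph on $\Gamma$ with edges $h\to hX_0$ and $h\to hY_0$. An Eulerian circuit starting at $1$ gives a positive product $E$ with $E(p_0)=1$ and
$$
D_E=\sum_{h\in\Gamma}\Ad(h)(D_X+D_Y)=0 .
$$
Let $W$ be a positive product with $W(p_0)=1$. Insert $W$ into $E$ once at each vertex $h\ne1$. The new product has jet $(1,-D_W)$, which is the inverse of the jet of $W$. This applies to $X^d$, $Y^d$ and $(ZX)^d$. So the inverses of the jets of $X$, $Y$ and $Z$ are jets of positive products, and Step 1 follows.

\smallskip
\noindent{\bf Step 2.} {\it A contraction built from products with inverses.}

Let $V\cong\bigoplus_{i<j}\C$ be the space of off-diagonal skew-Hermitian matrices. Since $Z_0$ has distinct eigenvalues, each $p$ near $p_0$ can be written uniquely as
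$$
p=e^{\nu}\big(e^{\xi}D_1X_0,\ e^{\eta}D_2Y_0,\ D_3Z_0\big)e^{-\nu},
$$
with small $\nu,\xi,\eta\in V$ and with $D_i\in\mathbb T$ near $1$. Let $\Sigma=\{\xi=\eta=0\}$. It consists of monomial tuples.

The torus $\mathbb T$ acts on $V$ by elements of the algebra $\mathcal R=\prod_{i<j}\C$ of multiplication operators. We claim that the integer polynomials in $\Ad Z_0$ are dense in $\mathcal R$. Their closure is an additive group which is invariant under multiplication by $\Ad\mathbb T$. Its identity component is an invariant real subspace, and it contains $\Ad Z_0-1$ because $\mathbb T$ is connected. The factors of $\mathcal R$ are pairwise inequivalent real irreducible representations of $\mathbb T$, so this subspace is a sum of factors. No coordinate of $\Ad Z_0-1$ vanishes, and the claim follows.

Write $[g,h]=ghg^{-1}h^{-1}$. For an integer polynomial $q(t)=\sum_jn_jt^j$ put
$$
R_X=\prod_jZ^j\,[XZX^{-1},Z]^{n_j}\,Z^{-j}.
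$$
Then $R_X=1$ on $\Sigma$. The derivative of $R_X$ at $p_0$ in the direction $\xi$ is
$$
q(\Ad Z_0)\,(1-\Ad Z_0)\,\big(1-\Ad(X_0Z_0X_0^{-1})\big)\,\xi .
$$
The last two factors are invertible elements of $\mathcal R$. So we can choose $q$ such that the whole operator is within $1/2$ of $-1$. Define $R_Y$ in the same way, with $Y$ in place of $X$. The map
$$
\Phi_0(X,Y,Z)=(R_XX,\ R_YY,\ Z)
$$
fixes $\Sigma$ pointwise. Its derivative at $p_0$ contracts each of $\xi$ and $\eta$ by a factor of at least $2$.

\smallskip
\noindent{\bf Step 3.} {\it The substitution.}

By Step 1, we can choose words $\sigma(i)$, $i=1,2,3$, such that $A_{\sigma(i)}$ has the same jet as the $i$-th entry of $\Phi_0$. Since the jets of positive products form a group, we may also require that $\sigma(i)$ ends with $11213\,i$. Then $\sigma$ is primitive. It is aperiodic, since $1\sigma^n(1)$ and $2\sigma^n(1)$ are legal for all $n$.

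It remains to check that $\Phi$ fixes $\Sigma$ pointwise. By equivariance under conjugation we may take $\nu=0$. Then $A_{\sigma(i)}A_i^{-1}$, as a function of $(D_1,D_2,D_3)$, is a homomorphism $\mathbb T^3\to\mathbb T$. Its derivative vanishes, because $\Phi$ and $\Phi_0$ have the same jet. So it is trivial. Finally $D\Phi(p_0)=D\Phi_0(p_0)$, and Lemma \ref{attract} applies.
\end{proof}

\subsection{The period doubling drive}\

Now let $\Phi(A,B)=(BA,A^2)$ on ${\rm SU}(2)^2$, and write $(A_n,B_n)=\Phi^n(A,B)$. The traces $(x,y,z)=(\tr A,\tr B,\tr AB)$ evolve by
$$
\Psi(x,y,z)=\big(z,\ x^2-2,\ (x^2-1)z-xy\big).
$$
Put $\kappa=x^2+y^2+z^2-xyz-4=-\det(AB-BA)$. A direct computation gives
\begin{equation}\label{jac}
\det D\Psi=-2x^2,\qquad\kappa\circ\Psi=x^2\kappa .
\end{equation}

\begin{lem}\label{finite}
Let $K\subset\R^3$ be finite. The pairs $(A,B)$ whose trace orbit has all its limit points in $K$ form a null set.
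\end{lem}

\begin{proof}
A bounded orbit with finitely many limit points converges to a periodic orbit. Let $\tau$ be a point of this periodic orbit and $n$ its period. We show that $D\Psi^n(\tau)$ has an eigenvalue of modulus greater than $1$. If $\kappa(\tau)\ne0$, then \eqref{jac} gives $|\det D\Psi^n(\tau)|=2^n$. If $\kappa(\tau)=0$, then $\tau$ comes from a commuting pair, so $\tau=c(0)$ for a curve
$$
c(s)=\big(2\cos(\alpha+s),\ 2\cos(\beta+s),\ 2\cos(\alpha+\beta+2s)\big).
$$
The angles evolve by $(\alpha,\beta)\mapsto(\alpha+\beta,2\alpha)$, and the traces determine them up to a common sign. Hence $\Psi^n(c(s))=c(\pm2^ns)$. The first nonzero derivative of $c$ at $0$ is then an eigenvector, with eigenvalue of modulus at least $2^n$.

The standard cone argument now applies. Two points whose difference lies in the unstable cone separate under $\Psi^n$ as long as both stay near $\tau$. So the points that stay near $\tau$ forever lie on a Lipschitz graph of positive codimension, which is a null set. Preimages of null sets under $\Psi$ are null, by \eqref{jac}. The same holds for the trace map ${\rm SU}(2)^2\to\R^3$, which is analytic and whose image has interior.
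\end{proof}

\begin{proof}[Proof of Theorem \ref{pd}]
By Lemma \ref{average} and Weyl's criterion, it is enough to show that for almost every $p$, no nontrivial irreducible representation $\pi$ of ${\rm SU}(2)$ has a nonzero invariant section. Suppose that $f$ is such a section. By ergodicity its values lie in a single orbit, with stabilizer a closed subgroup $H\ne{\rm SU}(2)$. Neutral functions are constant for this substitution. So by Lemma \ref{birth}, there are vectors $w_n$ in the orbit with $\|f_n-w_n\|_2\to0$. Invariance of $f_n$ gives
\begin{equation}\label{almost}
\pi(A_n)w_n-w_n\to0,\qquad\pi(B_n)w_n-w_n\to0 .
\end{equation}

Case i: $H$ is finite. By \eqref{almost}, every limit point of $(A_n,B_n)$ is conjugate to a pair in $H\times H$. There are countably many conjugacy classes of finite subgroups. So by Lemma \ref{finite}, this case occurs only on a null set.

Case ii: $H$ is infinite. Then $H$ is a maximal torus or its normalizer, and it preserves a line in $\mathfrak{su}(2)\cong\R^3$. Composing $f$ with an equivariant map, we may assume that its values are rank one orthogonal projections on $\R^3$. Thus $w_n=v_nv_n^{t}$ for unit vectors $v_n$. Since $f_{n+1}=f_n\circ\sigma$, formula \eqref{tower} gives $w_{n+1}-w_n\to0$. Choose the signs so that $v_{n+1}-v_n\to0$. By \eqref{almost},
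$$
\Ad(A_n)v_n=\alpha_nv_n+o(1),\qquad\Ad(B_n)v_n=\beta_nv_n+o(1),
$$
with $\alpha_n,\beta_n\in\{\pm1\}$. For large $n$ we have $\alpha_{n+1}=\alpha_n\beta_n$ and $\beta_{n+1}=1$. So $\alpha_n$ is eventually a constant $\alpha$.

If $\alpha=-1$, then $\tr A_n\to0$, and the trace orbit converges to $(0,-2,0)$. By Lemma \ref{finite} this happens only on a null set.

If $\alpha=1$, define
$$
u_n(T^j\sigma^n\omega)=\Ad(U_j(\sigma^n\omega))\,v_n\qquad(0\le j<2^n).
$$
The function $u_{n+1}$ is given by the same formula, with $v_n$ replaced by $v_{n+1}$ or by $\Ad(A_n)v_{n+1}$. Hence $u_{n+1}-u_n\to0$ uniformly.

Let $f^{(n)}$ be the conditional expectation of $f$ on the partition into the sets $T^j\sigma^n[c]$, $c\in\{a,b\}$, $0\le j<2^n$. It is given by transporting the mean of $f_n$ over $[c]$ up the tower. Since $\|f_n-w_n\|_2\to0$, we get $f^{(n)}-u_nu_n^t\to0$ uniformly and, by \eqref{tower}, $f^{(n)}\to f$ in $L^2$. These partitions increase with $n$, so $f^{(n)}\to f$ a.e. by the martingale theorem.

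Thus for a.e. point, the sequence $u_n$ has at most two limit points and its increments tend to zero. So it converges to a unit vector $u$. The relation $u_n(T\omega)=\Ad(A_{\omega_0})u_n(\omega)$ holds outside a set of measure $2^{-n}$. Therefore $u$, viewed as a function with values in $\mathfrak{su}(2)$, is a non-scalar invariant field. By Theorem \ref{main}, this too happens only on a null set.
\end{proof}

\end{document}
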